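\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\N}{{\mathfrak n}}
\newcommand{\ttt}{{\mathfrak t}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Assoc}{{\mathbf{Assoc}}}
\newcommand{\Sha}{{\amalg\hspace{-3.5pt}\amalg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Der}{Der}
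\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[All quantization functors of Lie bialgebras]
{Classification of all quantization functors\\ of Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quantization functors of Lie bialgebras over a field $\KK$ of characteristic zero, without assuming that they are given by universal formulas or that they respect duals and doubles. They correspond bijectively to pairs formed by an $\hbar$-adically convergent Drinfeld associator and a ring automorphism of $\KK[[\hbar]]$ inducing the identity on the associated graded ring. In particular, all quantization functors are universal if and only if $\KK$ is algebraic over $\QQ$. The proof has four steps. 1) We recover an associator from the square of the antipode of a quantized tensor algebra. 2) We compute Enriquez's set $\Sha(\KK)$ of quantizations of shuffle algebras. 3) We prove splitting and finiteness statements for natural constructions on arbitrary Lie coalgebras. 4) We deduce the list of all functorial first order deformations of Lie bialgebras.
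\end{abstract}

\maketitle

\subsection*{Introduction}

The semiclassical limit of a quantized enveloping algebra is a Lie bialgebra, and Drinfeld asked whether this passage can be reversed (\cite{QG,unsolved}). Let $\KK$ be a field of characteristic zero. By a \emph{quantization functor} over $\KK$ we mean any functor $Q$ from the category of Lie bialgebras over $\KK$ to that of topologically free Hopf algebras over $\KK[[\hbar]]$, equipped with a natural isomorphism of co-Poisson Hopf algebras $Q(\A)/\hbar Q(\A)\simeq U\A$. Isomorphisms of quantization functors are required to induce the identity of $U\A$. We call $Q$ \emph{universal} if, up to isomorphism, its underlying module-valued functor is $\A\mapsto S(\A)[[\hbar]]$ and its operations are given by formulas independent of $\A$, built from the bracket, the cobracket and permutations.

Etingof and Kazhdan constructed a universal quantization functor from any Drinfeld associator (\cite{EK}), and \v{S}evera later found a shorter construction (\cite{Se}). The classification problem was taken up by Enriquez in \cite{En1}. He introduced a set $\Sha(\KK)=\coprod_{\lambda\in\KK[[\hbar]]}\Sha(\KK)_\lambda$ of classes of families of Lie polynomials $(B_{pq})$, with $B_{11}=\lambda[x,y]$, which define associative deformations of shuffle algebras. His main theorem describes the universal functors compatible with duals and doubles in terms of this set (with the normalization $\lambda=1/2$) and of a group $\cG_0$; he showed in \cite{En2} that $\cG_0=1+\hbar\KK[[\hbar]]$. Using graph complexes, Merkulov and Willwacher then identified the homotopy classes of universal quantizations with associators (\cite{MW}), and Merkulov and \v{Z}ivkovi\'c showed that each class contains a quantization compatible with duality (\cite{MZ}).

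In all these classifications, universality is a hypothesis. The aim of this paper is to remove it. We show that every quantization functor comes from a unique associator by a unique change of scalars.

For a commutative $\QQ$-algebra $R$ and $\mu\in R$, let $\Assoc_\mu(R)\subset R\langle\langle X,Y\rangle\rangle$ be the set of associators with parameter $\mu$. In Section \ref{sect:antipode}, we show that an associator can be read from the square of the antipode of a quantized tensor algebra. In Section \ref{sect:sha}, we deduce a description of the whole of $\Sha(\KK)$.

\begin{thm}\label{thm:sha}
The set $\Sha(\KK)_0$ has one element. For each nonzero $\mu\in\KK[[\hbar]]$, there is a bijection $\Assoc_\mu(\KK[[\hbar]])\to\Sha(\KK)_{\mu/2}$, whose inverse is given by formula (\ref{eq:inverse}).
\end{thm}

When $\mu$ is invertible, such a bijection is to be expected from \cite{En1,MW,MZ}. The formula for its inverse and the case of noninvertible $\mu$ seem to be new.

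To state the main result, let us set
$$
\Assoc^\hbar(\KK)=\Assoc_\hbar(\KK[[\hbar]])\cap\big(1+\hbar\,\KK\langle X,Y\rangle[[\hbar]]\big).
$$
Thus the coefficient of each power of $\hbar$ in $\Phi\in\Assoc^\hbar(\KK)$ is a polynomial in $X,Y$. \v{S}evera's construction attaches to $\Phi$ a universal quantization functor $Q_\Phi$. Let $\Gamma$ be the group of ring automorphisms $\theta$ of $\KK[[\hbar]]$ such that $\theta(a)\equiv a$ modulo $\hbar$ for $a\in\KK$ and $\theta(\hbar)\equiv\hbar$ modulo $\hbar^2$. They are not required to be $\KK$-linear. Extending scalars along $\theta$, we obtain a quantization functor $Q_{\Phi,\theta}(\A)=\KK[[\hbar]]\otimes_\theta Q_\Phi(\A)$.

\begin{thm}\label{thm:main}
1) The map $(\Phi,\theta)\mapsto Q_{\Phi,\theta}$ is a bijection from $\Assoc^\hbar(\KK)\times\Gamma$ to the set of isomorphism classes of all quantization functors over $\KK$.

2) The automorphisms of any quantization functor are the powers $\exp(f\log S^2)$ of the square of its antipode, where $f\in\KK[[\hbar]]$.

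3) $Q_{\Phi,\theta}$ is universal if and only if $\theta$ is $\KK$-linear. All quantization functors over $\KK$ are universal if and only if $\KK$ is algebraic over $\QQ$.
\end{thm}

The two factors enlarge those of Enriquez's theorem. By Theorem \ref{thm:sha}, $\Sha(\KK)_{1/2}$ embeds in $\Assoc^\hbar(\KK)$ through $\Phi\mapsto\Phi(\hbar X,\hbar Y)$, and its image is a proper subset (Remark \ref{rem:slow}). The $\KK$-linear elements of $\Gamma$ are parametrized by $\theta(\hbar)/\hbar\in\cG_0$.

For algebras over an operad, one finds the natural operations by evaluating them on free algebras. This is not possible here, since there is no free Lie bialgebra on a vector space. One can reduce to free Lie algebras on Lie coalgebras, but these coalgebras need not be conilpotent, or even locally finite. Moreover, the module underlying $Q(\A)$ is itself an unknown functor of $\A$. Section \ref{sect:natural} treats these difficulties. A wreath product construction shows that the relevant extensions of functors split, and an argument borrowed from Kac--Moody theory shows that the resulting infinite series of corrections is finite on each element. In Section \ref{sect:def}, we deduce that the functorial first order deformations of Lie bialgebras form the space $\Der(\KK)\oplus\KK\oplus(\KK\otimes\grt)$. Theorem \ref{thm:main} is proved in Section \ref{sect:last}. Two computations in the Gerstenhaber operad are left to the Appendices. We do not use the results of \cite{En1,En2,MW,MZ}.

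The reader who prefers small categories may bound the dimension of Lie bialgebras by any infinite cardinal; statements and proofs are unchanged. We do use infinite-dimensional Lie bialgebras, and we make no claim about functors defined only in finite dimension. We also do not determine which $\Phi$ corresponds to a given functor of \cite{EK}.

\section{Associators and the square of the antipode}\label{sect:antipode}

\subsection{Notation}

We write $x\wedge y=x\otimes y-y\otimes x$. The product of an associative algebra is denoted by $m$, and the coproduct, antipode and counit of an enveloping algebra by $\Delta_0$, $S_0$ and $\aug$. The coefficient of a word $w$ in a noncommutative series $f$ is $(f|w)$. The ring of dual numbers is $\KK[\eps]$.

If $(\A,\delta)$ is a Lie bialgebra, then $D=m\circ\delta:\A\to\A\subset U\A$ is a derivation of the bracket and of the cobracket. We extend it to a derivation of $U\A$. If $C$ is a Lie coalgebra, the free Lie algebra $F(C)=\bigoplus_{n\geq1}F_n(C)$ is a Lie bialgebra, with enveloping algebra $T(C)$. For a Lie bialgebra $\A$, the canonical map $F(\A)\to\A$ is a morphism of Lie bialgebras.

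Suppose that the coproduct of a (topologically) free bialgebra satisfies $\Delta-\Delta^\op=\mu\delta$, where the scalar $\mu$ is not a zero divisor. Then $\delta$ is antisymmetric, it satisfies the co-Jacobi identity, and
\begin{equation}\label{eq:qcp}
(\Delta\otimes1)\delta=(1\otimes\delta)\Delta+\sigma_{23}(\delta\otimes1)\Delta,
\qquad
\delta(ab)=\delta(a)\Delta(b)+\Delta^\op(a)\delta(b),
\end{equation}
where $\sigma$ is the flip. For cocommutative $\Delta$, these are the axioms of a co-Poisson structure.

We will use the following facts from \cite{Dr:GT}. The set $\Assoc_\mu(R)$ consists of the group-like series without linear term which satisfy the pentagon relation and the hexagon relations with parameter $\mu$. They satisfy $\Phi(Y,X)=\Phi(X,Y)^{-1}$. There exists $\Phi_0\in\Assoc_1(\QQ)$, and then $\Phi_0(\mu X,\mu Y)\in\Assoc_\mu(R)$. The set $\Assoc_0(R)$ is a prounipotent group. Its Lie algebra is $\prod_rR\otimes\grt_r$, where $\grt=\bigoplus_{r\geq3}\grt_r$ is the graded Grothendieck--Teichm\"uller Lie algebra over $\QQ$; here the index is the degree, so $\grt_1=\grt_2=0$. This group acts on each $\Assoc_\mu(R)$ by $\Phi\circ g=\Phi(gXg^{-1},Y)g$.

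Call a word in $X,Y$ \emph{admissible} if it begins with $X$ and ends with $Y$. The smallest word occurring in a nonzero homogeneous Lie polynomial is a Lyndon word (\cite{Reut}). Hence a Lie series without linear term is determined by its admissible coefficients. So is an associator, because the lowest term of the difference of two group-like series is a Lie polynomial.

\subsection{The Hopf algebras $U_{\mu,\Phi}(\A)$}

Let us recall the construction of \cite{Se}. A dimodule over $\A$ is an $\A$-module $V$ with a coaction $\kappa:V\to\A\otimes V$ such that
\begin{equation}\label{eq:dimodule}
\kappa(xv)=(\ad x\otimes1+1\otimes x)\kappa(v)+\delta(x)(1\otimes v),\qquad x\in\A.
\end{equation}
With the notation $\kappa(v)=v'\otimes v''$, set $\Omega(v\otimes w)=w'v\otimes w''+v''\otimes v'w$. If $\Phi\in\Assoc_\mu(R)$, then dimodules form a braided category, with braiding $\beta=\sigma e^{\mu\Omega/2}$ and associativity constraint $\Phi^{1,2,3}=\Phi(\Omega_{12},\Omega_{23})$. We use this in two situations, in which all series below converge:
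\begin{itemize}
\item[(a)] $R=A[[\hbar]]$ with $A=\KK$ or $\KK[\eps]$, $\mu=\hbar$, and $\Phi\in A\langle X,Y\rangle[[\hbar]]$ is congruent to $1$ modulo the maximal ideal of $R$. We complete $\hbar$-adically.
\item[(b)] $\A=F(C)$, and $R,\mu,\Phi$ are arbitrary. We only use tensor powers of $T(C)$ and their quotients, and we complete with respect to the degree, which $\Omega$ raises by one.
\end{itemize}

Let $M=U\A$ be the regular module, with the coaction determined by $\kappa(1)=0$. By (\ref{eq:dimodule}), any vector $v\in V$ with $\kappa(v)=0$ defines a dimodule morphism $M\to V$, $x\mapsto xv$. The map $\pi(x\otimes y)=S_0(x)y$ identifies the $\A$-coinvariants of $M\otimes M$ with $U\A$. Set $J=\Phi^{12,3,4}(\Phi^{1,2,3})^{-1}$. Theorem 1 and Proposition 2 of \cite{Se}, whose proofs are purely categorical, show that the formulas
\begin{align}
m_*(\pi\otimes\pi)J(1\otimes\Delta_0\otimes1)&=\pi(1\otimes\aug\otimes1),\label{eq:prod}\\
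\Delta\pi&=(\pi\otimes\pi)J\beta_{23}J^{-1}(\Delta_0\otimes\Delta_0),\label{eq:coprod}\\
S\pi&=\pi\beta\label{eq:S}
\end{align}
define a Hopf algebra structure on the completion of $R\otimes U\A$, with the usual unit and counit. We denote it by $U_{\mu,\Phi}(\A)$ and write $x*y=m_*(x\otimes y)$. It is given by universal formulas, so $D$ is also a derivation of $*$. By the pentagon relation, $J$ may be replaced in (\ref{eq:prod}) by $(\Phi^{1,2,34})^{-1}\Phi^{2,3,4}$.

\begin{lemma}\label{lemma:severa}
1) We have $\Delta-\Delta^\op=\mu\delta_*$, where $\delta_*$ is defined by (\ref{eq:coprod}) with $\beta$ replaced by the power series $\sigma(e^{\mu\Omega/2}-e^{-\mu\Omega/2})/\mu$. If $(\mu,\Phi)=(0,1)$, then $U_{\mu,\Phi}(\A)=U\A$ and $\delta_*$ restricts to $\delta$ on $\A$.

2) We have $S^2=e^{-\mu D}$.
\end{lemma}

\begin{proof}
1) Since $(\pi\otimes\pi)\Omega_{12,34}=0$, the map $\sigma(\pi\otimes\pi)$ is the composition of $\pi\otimes\pi$ with the inverse braiding of two copies of $M\otimes M$. Up to associativity constraints, this braiding is $\beta_{23}^{-1}\beta_{12}^{-1}\beta_{34}^{-1}\beta_{23}^{-1}$. As $\beta\Delta_0=\Delta_0$, it follows that $\Delta^\op$ is given by (\ref{eq:coprod}) with $\beta^{-1}$ in place of $\beta$. If $(\mu,\Phi)=(0,1)$ and $x\in\A$, then $\kappa(x)=\delta(x)=x'\otimes x''$, and $\delta_*(x)=(\pi\otimes\pi)(1\otimes x''\otimes x'\otimes1)=\delta(x)$.

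2) By (\ref{eq:dimodule}), $m\kappa(xv)=x\,m\kappa(v)+D(x)v$ for $x\in\A$ and $v\in M$. So $m\kappa=D$ and $\pi\Omega(1\otimes v)=-D(v)$. Now apply (\ref{eq:S}) twice.
\end{proof}

In particular, $Q_\Phi=U_{\hbar,\Phi}$ is a universal quantization functor for each $\Phi\in\Assoc^\hbar(\KK)$.

\subsection{Recovering the associator}

Let $C_0$ be the Lie coalgebra with basis $X,Y,\xi,\eta,\zeta$ and cobracket
$$
\delta X=\delta Y=0,\quad\delta\xi=X\wedge\xi,\quad\delta\eta=Y\wedge\eta,\quad
\delta\zeta=(X+Y)\wedge\zeta+\xi\wedge\eta .
$$
It is dual to a Borel subalgebra of $\mathfrak{sl}_3$. Let $C_1$ and $C_2$ be the subcoalgebras spanned by $X,\xi$ and by $Y,\eta$. For a series $f$ in the five letters and an admissible word $w$, we set
$$
\langle f\rangle_w=(f\,|\,\eta w\xi).
$$

\begin{lemma}\label{lemma:inv}
If $u$ is a derivation of $T(C_0)$ such that $u(\xi)\in T(C_1)$ and $u(\eta)\in T(C_2)$, then $\langle[D,u]\zeta\rangle_w=0$.
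\end{lemma}

\begin{proof}
A word occurring in the image of $D$ contains $\zeta$, or one of the factors $X\xi$, $\xi X$, $Y\eta$, $\eta Y$, $\xi\eta$, $\eta\xi$. So it is not $\eta w\xi$. On the other hand,
$$
uD\zeta=[u(X+Y),\zeta]+[X+Y,u\zeta]+[u\xi,\eta]+[\xi,u\eta].
$$
The words in these four terms respectively contain $\zeta$, begin or end with one of $X,Y$, do not contain $Y$, and do not contain $X$.
\end{proof}

In situation (b), $c_1*\cdots*c_n$ is equal to $c_1\cdots c_n$ up to terms of higher degree. Hence every element of $U_{\mu,\Phi}(F(C))$ has a unique expansion in $*$-products of elements of a basis of $C$.

\begin{prop}\label{prop:antipode}
In $U_{\mu,\Phi}(F(C_0))$, and with respect to the expansion in $*$-products, we have for any admissible $w$
$$
\langle D\zeta\rangle_w=-(\Phi|w),\qquad\langle S^2\zeta\rangle_w=\mu\,(\Phi|w).
$$
\end{prop}

\begin{proof}
Let $a$ be a polynomial in $X,Y$, so that $\kappa(a)=0$. We first show that
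\begin{equation}\label{eq:bimod}
a*y=ay,\qquad y*a=ya\qquad\text{for all }y.
\end{equation}
Let $j:M\to M\otimes M$ be the dimodule morphism with $j(1)=S_0a\otimes1$. Then $\pi j(x)=\aug(x)a$. The operator $\Phi^{1,2,3}$ fixes $S_0a\otimes1\otimes1$, so
$$
J(S_0a\otimes1\otimes1\otimes y)=(j\otimes1\otimes1)\Phi^{1,2,3}(1\otimes1\otimes y).
$$
Since $\aug$ is a morphism to the unit object, the image of this vector by $\pi\otimes\pi$ is $a\otimes y$. So (\ref{eq:prod}) gives $a*y=ay$. The other equality follows in the same way from the second form of (\ref{eq:prod}).

Let $H'$ be the closed span of the $*$-words which begin or end with one of $X,Y$. Right multiplications by $X$ and $Y$ are dimodule endomorphisms of $M$, so $\bar M=M/(MX+MY)$ is a dimodule. By (\ref{eq:bimod}), the reduction of $m_*(\pi\otimes\pi)$ modulo $H'$ factors through $\bar M\otimes M\otimes M\otimes\bar M$. In $\bar M$ we have $\kappa(\xi)=X\otimes\xi$ and $\kappa(\eta)=Y\otimes\eta$. Consider the vectors $\eta\otimes a\otimes a'\otimes\xi$, where $a,a'$ are series in $X,Y$. On these vectors $\Omega_{23}$ is zero, $\Omega_{12}$ replaces $a$ by $Ya$, and $\Omega_{13}$, $\Omega_{34}$ replace $a'$ by $Ya'$, $Xa'$. Therefore
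$$
J(\eta\otimes1\otimes1\otimes\xi)=\eta\otimes1\otimes\Phi(Y,X)\otimes\xi,
$$
and (\ref{eq:prod}) gives $\eta\xi\equiv\eta*\Phi(X,Y)*\xi$ modulo $H'$. Exchanging the roles of $\xi$ and $\eta$, and using $D\zeta=[X+Y,\zeta]+\xi\eta-\eta\xi$, we get
$$
D\zeta\equiv\xi*\Phi(Y,X)*\eta-\eta*\Phi(X,Y)*\xi\pmod{H'}.
$$
This proves the first formula. The derivation $D$ preserves $H'$ and the relative order of $\xi$ and $\eta$, and $D(\eta*a*\xi)\equiv\eta*(aX-Ya)*\xi$. Hence $\langle D^k\zeta\rangle_w=0$ for $k\geq2$, and the second formula follows from Lemma \ref{lemma:severa}.
\end{proof}

Associators appear in a related way in the formulas of \cite{AET} and \cite{Alm}.

\section{Determination of $\Sha(\KK)$}\label{sect:sha}

\subsection{Definition of $\Sha(\KK)$ and of its invariants}

Let $R$ be a commutative $\QQ$-algebra and $\lambda\in R$. Following \cite{En1}, consider families $B=(B_{pq})$, where $B_{pq}$ is a multilinear Lie polynomial over $R$ in $p+q$ variables, $B_{10}=B_{01}=x$, $B_{p0}=B_{0p}=0$ for $p\neq1$, and $B_{11}=\lambda[x,y]$. For any Lie algebra, the $B_{pq}$ are the components of a product on its tensor coalgebra which is a coalgebra morphism. Then $\cB(R)_\lambda$ is the set of families for which this product is always associative. The families $(P_n)_{n\geq1}$ of multilinear Lie polynomials with $P_1=x$ define automorphisms of tensor coalgebras. They form a group $\cG(R)$, which acts on $\cB(R)_\lambda$ by transport of structure. One sets $\Sha(\KK)_\lambda=\cB(\KK[[\hbar]])_\lambda/\cG(\KK[[\hbar]])$.

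We work with the transposed objects. Let $C$ run over Lie coalgebras over $\QQ$, and set $\widehat T(C)=\prod_nR\otimes C^{\otimes n}$. A family of maps $C\to R\otimes C^{\otimes n}$ is called \emph{universal} if it is the transpose of a multilinear Lie polynomial; equivalently, if it is a linear combination of iterated cobrackets followed by permutations. An element $B$ of $\cB(R)_{\mu/2}$ is then a bialgebra structure on the algebra $\widehat T(C)$, with the usual counit, whose coproduct is universal on $C$ and has the form
$$
\Delta(c)=c\otimes1+1\otimes c+\tfrac\mu2\,\delta(c)+(\text{terms of degree}\geq3).
$$
An element of $\cG(R)$ is a universal algebra automorphism $c\mapsto c+(\text{terms of degree}\geq2)$. By (\ref{eq:dimodule}) and Lemma \ref{lemma:severa}, the coproduct of $U_{\mu,\Phi}(F(C))$, expanded in $*$-products, defines an element $B(\Phi)$ of $\cB(R)_{\mu/2}$.

If $B\in\cB(R)_\lambda$ has antipode $S$, and $w$ is admissible, we set $\chi_w(B)=\langle S^2\zeta\rangle_w$, computed in $\widehat T(C_0)$. Proposition \ref{prop:antipode} says that
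\begin{equation}\label{eq:inverse}
\chi_w(B(\Phi))=\mu\,(\Phi|w).
\end{equation}

\begin{lemma}
The function $\chi_w$ is constant on the orbits of $\cG(R)$.
\end{lemma}

\begin{proof}
The element $S^2$ belongs to $\cG(R)$ and is transformed by conjugation. So it suffices to show that $g\mapsto\langle g\zeta\rangle_w$ is a homomorphism from $\cG(R)$ to $(R,+)$. Any $g\in\cG(R)$ fixes $X$ and $Y$. It sends $\xi$ to a series in the $X^i\xi X^j$ and $\eta$ to a series in the $Y^i\eta Y^j$. Apart from letters $X,Y$, each word of $g\zeta$ contains either one $\zeta$, or one $\xi$ and one $\eta$. Among these words, only $\zeta$ and $\eta w\xi$ can contribute to $\langle g'g\zeta\rangle_w$, and their contributions are $\langle g'\zeta\rangle_w$ and $\langle g\zeta\rangle_w$.
\end{proof}

\subsection{Cohomological formulation}

Let $\cC^k_n$ be the $\QQ$-vector space of universal maps from $C$ to the degree $n$ part of $\Lambda^kF(C)$. Transposing the differential of the cochain complex of the Lie algebra $F(C)^*$ with coefficients in its quotient $C^*$, we get a differential $d:\cC^k_n\to\cC^{k+1}_{n+1}$. We also apply $d$ to maps which are not universal. For $k=1$,
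$$
du=\delta u-(u\otimes1+1\otimes u)\delta,
$$
and for $k=2$, the equation $dz=0$ is the linearized co-Jacobi identity. Let $H^k_n$ be the cohomology at $\cC^k_n$.

\begin{prop}\label{prop:bound}
We have $\dim H^2_{r+2}\leq\dim\grt_r$ for any $r\geq1$.
\end{prop}

\begin{proof}
See Appendix \ref{app:coh}.
\end{proof}

For $z\in R\otimes\cC^2_{r+2}$ and $w$ admissible of length $r$, set $I_w(z)=-\langle m\,z(\zeta)\rangle_w$. If $u$ is extended to a derivation, then $m\circ du=[D,u]$ on $C$. So $I_w$ vanishes on coboundaries, by Lemma \ref{lemma:inv}.

Say that $B\in\cB(R)_{\mu/2}$ is \emph{$\mu$-commutative} if $\Delta-\Delta^\op$ is divisible by $\mu$. This property only depends on the orbit of $B$, and $B(\Phi)$ has it by Lemma \ref{lemma:severa}.

\begin{lemma}\label{lemma:step}
Assume that $\mu$ is not a zero divisor. Let $B,B'\in\cB(R)_{\mu/2}$ be $\mu$-commutative and coincide in degrees $<n$, where $n\geq3$. There is a cocycle $z\in R\otimes\cC^2_n$ such that
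$$
\chi_w(B')-\chi_w(B)=\mu I_w(z)\qquad\text{when }|w|=n-2.
$$
If $z$ is a coboundary, then some element of $\cG(R)$, equal to the identity in degrees $<n-1$, transforms $B'$ into a family which coincides with $B$ in degrees $\leq n$.
\end{lemma}

\begin{proof}
Let $y$ be the degree $n$ part of $(\Delta'-\Delta)_{|C}$. By coassociativity, its values are $2$-cocycles of the co-Hochschild complex of $(T(C),\Delta_0)$. Recall that for such a cocycle, $y-y^\op$ lies in $\Lambda^2F(C)$, and $y$ is a coboundary if $y=y^\op$ (\cite{Dr:QH}, Proposition 2.2). Applying this to multilinear parts, we get the same statement for universal maps.

Write $\Delta-\Delta^\op=\mu\delta_B$, and let $z$ be the degree $n$ part of $(\delta_{B'}-\delta_B)_{|C}$. Then $y-y^\op=\mu z$, so $z\in R\otimes\cC^2_n$. The lowest term of $\delta_B$ is $\delta$. Comparing the co-Jacobi identities for $\delta_B$ and $\delta_{B'}$ in degree $n+1$, we find $dz=0$.

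The lowest term of $(S'-S)_{|C}$ is $h=-m(S_0\otimes1)y$. That of $(S'^2-S^2)_{|C}$ is therefore
$$
S_0h-h=m(S_0\otimes1)(y-y^\op)=-\mu\,mz,
$$
which gives the formula for $\chi_w$.

Assume $z=du$. Since $u$ has primitive values, the automorphisms $c\mapsto c\pm u(c)$ do not change $B'$ in degrees $<n$. They change the degree $n$ part of $\delta_{B'}$ by $\pm du$. So we may assume $z=0$. Then $y$ is the coboundary of a universal map $v:C\to R\otimes C^{\otimes n}$, and it is removed by one of the automorphisms $c\mapsto c\pm v(c)$.
\end{proof}

\begin{prop}\label{prop:H2}
For any $r\geq1$, there is an isomorphism $H^2_{r+2}\to\grt_r$, $[z]\mapsto\psi$, characterized by $I_w(z)=(\psi|w)$ for all admissible $w$ of length $r$.
\end{prop}

\begin{proof}
For $r\leq2$ both spaces vanish. Assume the statement for all $r'<r$. Repeated use of Lemma \ref{lemma:step} gives, under its hypothesis on $\mu$:
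\begin{itemize}
\item[$(*)$] if $B,B'$ are $\mu$-commutative and $\chi_w(B)=\chi_w(B')$ for $|w|<r$, then the orbit of $B'$ contains a family which coincides with $B$ in degrees $<r+2$.
\end{itemize}
Let $\psi\in\grt_r$. The lowest term of $\Phi_0\circ\exp\psi-\Phi_0$ is $\psi$. Apply $(*)$ and Lemma \ref{lemma:step} to $B(\Phi_0)$ and $B(\Phi_0\circ\exp\psi)$. By (\ref{eq:inverse}), we obtain a cocycle $z$ with $I_w(z)=(\psi|w)$ for all $w$. So the image of $H^2_{r+2}$ by $(I_w)_w$ contains a copy of $\grt_r$, and Proposition \ref{prop:bound} implies the result.
\end{proof}

\begin{prop}\label{prop:bij}
If $\mu$ is not a zero divisor in $R$, then $\Phi\mapsto B(\Phi)$ induces a bijection from $\Assoc_\mu(R)$ to the set of orbits of $\mu$-commutative elements of $\cB(R)_{\mu/2}$.
\end{prop}

\begin{proof}
Injectivity follows from (\ref{eq:inverse}). Let $B$ be $\mu$-commutative, and suppose that $\Phi\in\Assoc_\mu(R)$ satisfies $\chi_w(B)=\mu(\Phi|w)$ for $|w|<r$; for $r=1$, any $\Phi$ will do. By $(*)$, Lemma \ref{lemma:step} and Proposition \ref{prop:H2}, there is $\psi\in R\otimes\grt_r$ such that $\chi_w(B)=\mu(\Phi+\psi|w)$ for $|w|=r$. Replace $\Phi$ by $\Phi\circ\exp\psi$ and continue. In the limit, $B$ and $B(\Phi)$ have the same invariants. Lemma \ref{lemma:step} then provides a convergent product of elements of $\cG(R)$ taking one to the other.
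\end{proof}

\subsection{Proof of Theorem \ref{thm:sha}}

It remains to show that $\mu$-commutativity is automatic over $\KK[[\hbar]]$. This relies on the following statement.

\begin{prop}\label{prop:square}
Let $n\geq3$ and $z\in\KK\otimes\cC^2_n$. If $z$ extends to a Lie bialgebra structure on $F(C)$ for every $C$, then $z=0$.
\end{prop}

\begin{proof}
See Appendix \ref{app:square}.
\end{proof}

Let $B\in\cB(\KK[[\hbar]])_{\mu/2}$ be such that $\Delta\neq\Delta^\op$, and let $\hbar^k$ be the largest power of $\hbar$ dividing $\Delta-\Delta^\op$. Let $z$ be the lowest homogeneous component of the reduction of $\hbar^{-k}(\Delta-\Delta^\op)$ modulo $\hbar$. The lowest terms of (\ref{eq:qcp}) and of the co-Jacobi identity show that $z$ is a nonzero co-Poisson structure on $(T(C),\Delta_0)$, that is, a Lie bialgebra structure on $F(C)$. By Proposition \ref{prop:square}, $z_{|C}$ has degree $2$. So $\hbar^{-k}\mu$ is invertible.

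Hence every $B$ is $\mu$-commutative, and Proposition \ref{prop:bij} applies if $\mu\neq0$. If $\mu=0$, then $\Delta=\Delta^\op$. The lowest term of $\Delta-\Delta_0$ is then a symmetric cocycle, and we remove it as in Lemma \ref{lemma:step}. By induction, $\Delta$ is in the orbit of $\Delta_0$. \qed

\section{Natural constructions on Lie coalgebras}\label{sect:natural}

From now on Lie coalgebras are over $\KK$. The assignment $C\mapsto L=C^*$ is an antiequivalence from Lie coalgebras to linearly compact Lie algebras. When we work with $L$, all Lie algebras and modules are linearly compact, maps are continuous and tensor products are completed.

\subsection{Wreath products}

Fix $n\geq1$. Let $\N$ be the free nilpotent Lie algebra of class $n$ with generators $v_1,\ldots,v_n$. It acts by left invariant vector fields on the algebra $\cO=\KK\oplus\cO_+$ of functions on its formal group, where $\cO_+$ is the maximal ideal. We set
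$$
W(L)=\N\ltimes(L\otimes\cO).
$$
The subalgebras $L=L\otimes1$ and $\N$ of $W(L)$ commute. Such Lie algebras are classical in the theory of transitive Lie algebras (see \cite{Bl}).

\begin{lemma}\label{lemma:theta}
There is a linear combination $\Theta(x_1,\ldots,x_n)$ of products $(P_1\otimes\varphi_1)\cdots(P_k\otimes\varphi_k)$, where $\varphi_j\in\cO$ and the $P_j$ are Lie monomials in which altogether each $x_i$ occurs once, with the following properties. For any $L$ and $x\in L^n$, the element $\Theta(x)$ of $U(W(L))$ satisfies
$$
\Theta(x)\cdot(v_1\otimes\cdots\otimes v_n)=x_1\otimes\cdots\otimes x_n
$$
in $W(L)^{\otimes n}$. For any Lie polynomial $P$, $\Theta(x)\cdot P(v_1,\ldots,v_n)$ is the value at $x$ of the part of $P$ of degree one in each variable.
\end{lemma}

\begin{proof}
Let $\gamma_0\in\N\otimes\cO$ be the logarithm map. The Maurer--Cartan form takes the value $v_i$ on the vector field $v_i$, that is,
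$$
\frac{1-e^{-\ad\gamma_0}}{\ad\gamma_0}\big((1\otimes v_i)\gamma_0\big)=v_i\otimes1 .
$$
Let $A=\KK[a_1,\ldots,a_n]/(a_1^2,\ldots,a_n^2)$. The rule $v_i\mapsto a_ix_i$ defines a Lie algebra morphism $\N\to A\otimes L$. Let $\gamma\in A\otimes L\otimes\cO$ be the image of $\gamma_0$. The identity above gives
$$
e^{-\ad\gamma}(v_i)=v_i+a_ix_i\qquad\text{in }A\otimes W(L).
$$
So $e^{-\gamma}\in A\otimes U(W(L))$ sends $\bigotimes_iv_i$ to $\bigotimes_i(v_i+a_ix_i)$, and $P(v)$ to $P(v)+P(a_1x_1,\ldots,a_nx_n)$. We take for $\Theta(x)$ the coefficient of $a_1\cdots a_n$ in $e^{-\gamma}$.
\end{proof}

\begin{prop}\label{prop:split}
1) Any family of $L$-module maps $\phi_L:L^{\otimes n}\to L$, natural in $L$, is given by a multilinear Lie polynomial.

2) Let $0\to L\to N(L)\to L^{\otimes n}\to0$ be an exact sequence of $L$-modules, functorial in $L$; in particular $N(f)(x\cdot y)=f(x)\cdot N(f)y$ for any morphism $f$. Then it has an $L$-equivariant splitting which is natural in $L$.
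\end{prop}

\begin{proof}
Write $W=W(L)$. 1) By naturality and equivariance,
$$
\phi_L(x_1\otimes\cdots\otimes x_n)=\phi_W\big(\Theta(x)\cdot(v_1\otimes\cdots\otimes v_n)\big)=\Theta(x)\cdot\phi_\N(v_1\otimes\cdots\otimes v_n),
$$
and Lemma \ref{lemma:theta} applies.

2) The functor $N$ preserves injections, so we view $N(\N)$, $N(L)$ and $N(L\oplus\N)$ as subspaces of $N(W)$. Choose once and for all $y\in N(\N)$ lifting $v_1\otimes\cdots\otimes v_n$. The preimage of $L^{\otimes n}$ in $N(W)$ is the direct sum of the $L$-modules $N(L)$ and $\N\oplus(L\otimes\cO_+)$. It contains $\Theta(x)\cdot y$. Let $s(x)$ be the component of this vector in $N(L)$. Then $s(x)$ lifts $x_1\otimes\cdots\otimes x_n$. By the form of $\Theta$, the map $s$ is multilinear, continuous and natural in $L$.

For $x_0\in L$, we have $[x_0,\Theta(x)]=\sum_i\Theta(x_1,\ldots,[x_0,x_i],\ldots,x_n)$. So $s$ is equivariant provided that $x_0\cdot y=0$. This vector of $N(L\oplus\N)$ lifts zero, so it belongs to $L\oplus\N$. The projection on $\N$ kills it, because it kills $x_0$. The projection on $L$ kills it too, because its effect on $y$ factors through $N(0)=0$.
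\end{proof}

\subsection{Functorial deformations of Lie algebras}

\begin{prop}\label{prop:rigid}
Let $L\mapsto N(L)$ be a functor with values in topologically free Lie algebras over $\KK[\eps]$, with a natural identification $N(L)/\eps N(L)=L$. Assume that on abelian Lie algebras, $N(L)\to L$ has a natural linear section. Then $N(L)\to L$ has a natural section which is a Lie algebra morphism for all $L$.
\end{prop}

\begin{proof}
Since $N(L)$ is an extension of $L$ by $L$, the functor $N$ preserves injections and short exact sequences. Set $W=\KK\partial_t\ltimes L[[t]]$ and $L_k=t^kL[[t]]$. Let $y\in N(\KK\partial_t)\subset N(W)$ be the lift of $\partial_t$ given by the hypothesis. Define $\rho:N(L_1)\to N(L)$ as the composition of $\ad y:N(L_1)\to N(L_0)$ with the map induced by evaluation at $t=0$. It is $\KK[\eps]$-linear and natural, and it lifts $x(t)\mapsto x'(0)$.

Let $\tau$ be the automorphism $x(t)\mapsto x(2t)$, $\partial_t\mapsto\partial_t/2$ of $W$. We have $N(\tau)y=y/2$, so $\rho N(\tau)=2\rho$. The restriction of $\rho$ to $N(L_2)$ is induced by a map $L_2\to\eps L$. This map is zero, since $\tau$ acts on $t^kL$ by $2^k$. So $\rho$ induces a natural isomorphism from $N(L_1/L_2)$ to $N(L)$. As $L_1/L_2$ is abelian, we get a natural linear section for all $L$.

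The bracket of $N(L)=L[\eps]$ is now $[\,,]+\eps b$, where $b$ is a natural $2$-cocycle. On the two generators of a completed free Lie algebra, $b$ is a multiple of the bracket, by homogeneity. After multiplying the section by an element of $1+\eps\KK$, we may assume that this multiple is zero. Then $b$ vanishes on pronilpotent Lie algebras. In $W$, it therefore vanishes on $L_1\times L_1$, and on the pairs $(\partial_t,t^kx)$, which generate nilpotent subalgebras. By continuity $b(\partial_t,\cdot)=0$, so the cocycle identity says that $\partial_t$ is a derivation of $b$. For $x,x'\in L$ we get $2b(x,x')=\partial_t^2\,b(tx,tx')=0$.
\end{proof}

\subsection{A finiteness statement}\label{sect:finite}

Every $L$ embeds in the perfect Lie algebra $\mathfrak{sl}_2\ltimes L[[t]]$, where $\mathfrak{sl}_2$ is spanned by $\partial_t,t\partial_t,t^2\partial_t$. Dually, every Lie coalgebra is a quotient of a Lie coalgebra with injective cobracket.

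If $(C,\delta_C)$ is dual to $L$, let $C'$ be the Lie coalgebra dual to $\KK\partial_t\ltimes L[[t]]$. Explicitly, $C'=\KK e\oplus C[p]$, with
$$
\delta e=0,\qquad\delta(p^kc)=e\wedge p^{k+1}c+(p_1+p_2)^k\delta_C(c),
$$
where $p_i$ acts on the $i$th tensor factor. Setting $e$ and $p$ equal to zero defines a morphism $C'\to C$. We also view $C$ as a subspace of $C'$.

\begin{prop}\label{prop:finite}
Assume that $\delta_C$ is injective. If $n\geq3$, $f\in F_n(C')$ and $\delta f\in(\KK e\oplus C)\wedge F(C')$, then $f=0$.
\end{prop}

The proof is modeled on the use of the Casimir operator in \cite{GK}.

\begin{proof}
By Lazard elimination, $F(C')=\KK e\ltimes F(V)$, where $V=C[p,q]$ and $q=\ad e$. We extend $p$ to a derivation of $F(V)$, and we view $F_k(V)$ as a subspace of $C^{\otimes k}[p_1,q_1,\ldots,p_k,q_k]$. Set $F^+=pV+qV+\bigoplus_{k\geq2}F_k(V)$. This is an ideal of $F(V)$, and $F(C')=\KK e\oplus C\oplus F^+$. The hypothesis says that $\pr\delta f=0$, where $\pr$ is the projection on $\Lambda^2F^+$.

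The two terms of $\delta(p^kc)$ extend to two $1$-cocycles $\delta'$ and $\delta''$ on $F(C')$, vanishing on $e$. The cocycle $\delta''$ raises the degree in $V$ by one. For $g\in F(V)$, write $\delta'g=e\wedge pg+\delta_0g$. Then $\delta_0$ is zero on $V$, and
$$
\delta_0[g,h]=g\cdot\delta_0h-h\cdot\delta_0g-qg\wedge ph-pg\wedge qh .
$$
So $\delta_0$ preserves the degree in $V$ and takes its values in $\Lambda^2F^+$. The map $m\delta'$ is a derivation, equal to $pq$ on $V$. Hence $m\delta_0$ acts on $F_k(V)$ as the multiplication by
$$
\sum_ip_iq_i-\Big(\sum_ip_i\Big)\Big(\sum_iq_i\Big)=-\sum_{i\neq j}p_iq_j .
$$
It follows that $\delta_0$ is injective on $F_k(V)$ for $k\geq2$.

Write $f=\sum_kf_k$, with $f_k\in F_k(V)$. We have $\delta_0f_k+\pr\delta''f_{k-1}=0$, so it suffices to show that $f_1=0$. Write $f_1=\sum_iq^{n-1}p^ic_i$. Then
$$
\pr\delta''f_1=\sum_i\big((q_1+q_2)^{n-1}(p_1+p_2)^i-q_1^{n-1}p_1^i-q_2^{n-1}p_2^i\big)\delta_C(c_i),
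$$
whereas $\delta_0f_2$ is divisible by $p_1q_2+p_2q_1$. Substitute $(q_1,p_1,q_2,p_2)=(1,t,s,-st)$ and take the coefficient of $t^i$. We find
$$
\big((1+s)^{n-1}(1-s)^i-1-(-1)^is^{n-1+i}\big)\delta_C(c_i)=0 .
$$
The polynomial in this formula is nonzero, since $n-1\geq2$ and $1\pm s^{n-1+i}$ has simple roots. So all $c_i$ vanish.
\end{proof}

\section{Functorial deformations of Lie bialgebras}\label{sect:def}

\subsection{The space $\cD$}

A \emph{first order deformation} is a functor $E$ from Lie bialgebras over $\KK$ to Lie bialgebras over $\KK[\eps]$ which are free as modules, with a natural identification $E(\A)/\eps E(\A)=\A$. Choose for each $\A$ a module isomorphism $E(\A)\simeq\A[\eps]$ lifting the identity. Then $E$ is described by the $\eps$-terms of the brackets, of the cobrackets and of the maps $E(f)$, and these are subject to linear equations. So the isomorphism classes of first order deformations form a $\KK$-vector space $\cD$.

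Equivalently, $\cD$ classifies the functorial deformations of $U\A$ as a cocommutative co-Poisson bialgebra. Indeed, such a deformation is conilpotent. By the Milnor--Moore theorem, which holds over $\QQ$-algebras (see \cite{EE}), it is the enveloping algebra of its primitive part, and this part is a direct summand lifting $\A$.

There are three evident families of deformations.
\begin{itemize}
\item[--] If $\partial\in\Der(\KK)$, then $E_\partial$ is the extension of scalars along $\id+\eps\partial:\KK\to\KK[\eps]$.
\item[--] If $\nu\in\KK$, then $E_\nu(\A)=(\A[\eps],[\,,],(1+\nu\eps)\delta)$.
\item[--] If $\psi\in\KK\otimes\grt$, then $E_\psi(\A)$ is the semiclassical limit of the Hopf algebra $U_{\hbar,\Phi}(\A)$ over $\KK[\eps][[\hbar]]$, where $\Phi=\Phi_0(\hbar X,\hbar Y)\circ(1+\eps\psi)$. So the operations $m_*,\Delta,\delta_*$ of $UE_\psi(\A)$ are those of Section \ref{sect:antipode}, for the parameters $(0,1+\eps\psi)$.
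\end{itemize}

\begin{thm}\label{thm:def}
1) The map $(\partial,\nu,\psi)\mapsto E_\partial+E_\nu+E_\psi$ is an isomorphism from $\Der(\KK)\oplus\KK\oplus(\KK\otimes\grt)$ to $\cD$.

2) Any natural derivation of Lie bialgebras is a scalar multiple of $D$.
\end{thm}

For derivations given by universal formulas, 2) is due to Enriquez (\cite{En2}). The rest of this Section contains the proof of Theorem \ref{thm:def}.

\subsection{Invariants of a deformation}

Let $E$ be a first order deformation. For each Lie coalgebra $C$, choose a linear lift $s_C:C\to E(F(C))$ of the inclusion of $C$ in $F(C)$. It extends to a Lie algebra isomorphism $F(C)[\eps]\simeq E(F(C))$. On the generators, the cobracket becomes $\delta+\eps b_C$, and the map induced by a morphism $f:C\to\tilde C$ becomes $f+\eps a_f$. Here $b_C:C\to\Lambda^2F(C)$ and $a_f:C\to F(\tilde C)$ satisfy
\begin{equation}\label{eq:cochains}
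\begin{gathered}
a_{gf}=F(g)a_f+a_gf,\qquad db_C=0,\\
b_{\tilde C}f+\delta a_f=F(f)^{\otimes2}b_C+(a_f\otimes f+f\otimes a_f)\delta .
\end{gathered}
\end{equation}
Replacing $s_C$ by $s_C+\eps u_C$ has the effect
\begin{equation}\label{eq:gauge}
a_f\mapsto a_f+F(f)u_C-u_{\tilde C}f,\qquad b_C\mapsto b_C+du_C .
\end{equation}
We denote by $a^n$, $b^n$, $u^n$ the components with values in degree $n$. For each $n$, the relations above only link $a^n$, $b^{n+1}$ and $u^n$.

The pair $(a^1,b^2)$ defines a functor $E^1$, sending $C$ to the Lie coalgebra $(C[\eps],\delta+\eps b^2_C)$ and $f$ to $f+\eps a^1_f$. Its restriction to vector spaces (with zero cobracket) preserves finite direct sums, so it is additive. Hence there is a derivation $\partial_E$ of $\KK$ such that the endomorphism $\lambda$ of $\KK$ acts on $E^1(\KK)=E(\KK)$ by $\lambda+\eps\partial_E(\lambda)$.

Say that $s_{C_0}$ is \emph{adapted} if it sends $\xi$ into $E(F(C_1))$ and $\eta$ into $E(F(C_2))$. For such a lift and an admissible word $w$, set
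$$
I_w(E)=-\langle m\,b_{C_0}(\zeta)\rangle_w .
$$
If $D_E$ is the canonical derivation of $E(F(C_0))$, this means that $\langle D_E\zeta\rangle_w=-\eps I_w(E)$. A change of generators $1+\eps u$ adds $\eps[D,u]$ to $D_E$. So by Lemma \ref{lemma:inv}, the last formula holds for any lifts of the five generators to $UE(F(C_0))$, primitive or not, provided that those of $\xi$ and $\eta$ lie in $UE(F(C_1))$ and $UE(F(C_2))$. Thus $\partial_E$ and $I_w(E)$ are well defined linear functions on $\cD$. For a given $E$, only finitely many $I_w(E)$ are nonzero, since $b_{C_0}(\zeta)$ is a finite sum.

\begin{lemma}\label{lemma:values}
If $E=E_\partial+E_\nu+E_\psi$, then $\partial_E=\partial$ and $I_w(E)=(\psi|w)$. The map of Theorem \ref{thm:def} is injective.
\end{lemma}

\begin{proof}
The value of $\partial_E$ is clear. We have $I_w(E_\partial)=0$, because $C_0$ is defined over $\QQ$, and $I_w(E_\nu)=-\nu\langle D\zeta\rangle_w=0$. In a quantized enveloping algebra, $S^2$ is congruent modulo $\hbar^2$ to $1-\hbar D'$, where $D'$ is the canonical derivation of the semiclassical limit (\cite{QG}); the computation is the same as in Lemma \ref{lemma:step}. So Lemma \ref{lemma:severa} gives $D_{E_\psi}=D$. Proposition \ref{prop:antipode}, applied to $(0,1+\eps\psi)$, now yields $I_w(E_\psi)=(\psi|w)$.

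If $E=0$, it follows that $\partial=0$ and $\psi=0$. On the Lie bialgebra defined by $[h,x]=x$, $\delta h=0$, $\delta x=h\wedge x$, the canonical derivation of $E_\nu$ has trace $1+\nu\eps$. So $\nu=0$.
\end{proof}

\subsection{Reduction to universal cocycles}

\begin{lemma}\label{lemma:reduce}
Assume that $\partial_E=0$. For each $n\geq1$, there is a family $(u^n_C)$ which transforms $(a^n,b^{n+1})$ into $(0,z_{n+1})$, where $z_{n+1}$ is a cocycle of $\KK\otimes\cC^2_{n+1}$, and $z_2=0$.
\end{lemma}

\begin{proof}
Let $n=1$. Choose $y\in E^1(\KK)$ lifting $1$. If we view a vector $v$ of a space $V$ as a map $\KK\to V$, then $v\mapsto E^1(v)y$ is a natural additive section of $E^1(V)\to V$. It is linear because $\partial_E=0$. So Proposition \ref{prop:rigid} applies to the transpose of $E^1$, and gives the result.

Let $n\geq2$. We use the same letters for maps and their transposes. The Lie algebra $F(C)^*$ is the product of the $G_k=F_k(C)^*$. We have $[G_k,G_l]\subset G_{k+l-1}$, and $G_1=L$ acts on the quotient $G_k$ of $L^{\otimes k}$ by the adjoint action. Set $N(L)=L\oplus G_n$ and
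$$
x\cdot(y,g)=\big([x,y]+b^{n+1}(x,g),\,x\cdot g\big),\qquad N(f)(y,g)=\big(fy+a^n_f(g),\,fg\big).
$$
The component of $db=0$ on $L\times L\times G_n$ says that $N(L)$ is an $L$-module. The first relation (\ref{eq:cochains}) says that $N$ is a functor, and the component of the last one on $L\times G_n$ says that $N(f)$ is equivariant.

The Dynkin idempotent makes $G_n$ a natural direct summand of the module $L^{\otimes n}$. So Proposition \ref{prop:split}, 2) provides a natural equivariant section $g\mapsto(-u^n(g),g)$ of $N(L)\to G_n$. After the change (\ref{eq:gauge}), $a^n$ is zero and $z=b^{n+1}$ vanishes as soon as one argument lies in $L$. By (\ref{eq:cochains}), $z$ is natural. Cartan's formula $x\cdot z=i_xdz+di_xz$ shows that it is $L$-equivariant. It is therefore universal, by Proposition \ref{prop:split}, 1).
\end{proof}

\subsection{End of proof of Theorem \ref{thm:def}}

Let $E$ be a first order deformation. Subtracting $E_{\partial_E}$, we may assume that $\partial_E=0$.

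\emph{Step 1: the universal classes.} Let $u^n,z_{n+1}$ be as in Lemma \ref{lemma:reduce}. Fix $r\geq1$, and change the lifts by $u^1+\cdots+u^{r+1}$. Then $a^n=0$ for $n\leq r+1$, so $s_{C_0}$ can be made adapted by a change in degrees $>r+1$. Hence $I_w(E)=I_w(z_{r+2})$ when $|w|=r$. By Proposition \ref{prop:H2}, these numbers are the admissible coefficients of some $\psi_r\in\KK\otimes\grt_r$. Only finitely many $\psi_r$ are nonzero, so $\psi=\sum_r\psi_r$ belongs to $\KK\otimes\grt$.

Subtracting $E_\psi$, we may assume that all $I_w(E)$ vanish. The cocycles $z_{n+1}$ attached to this new $E$ are coboundaries of universal maps, which do not affect $a$. So for each $n$ there is a family $u^n$ which transforms $(a^n,b^{n+1})$ into $(0,0)$.

\emph{Step 2: finiteness.} We claim that for any $C$ and $c\in C$, $u^n_C(c)=0$ for large $n$. For a morphism $f:C\to\tilde C$ and $c\in C$, we have $u^n_{\tilde C}(fc)=F(f)u^n_C(c)$ for large $n$, because $a_f(c)$ is a finite sum. By Section \ref{sect:finite}, it therefore suffices to prove the claim for $u^n=u^n_{C'}$ and $c\in C\subset C'$, where $\delta_C$ is injective.

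For large $n$, $du^n=-b^{n+1}_{C'}$ vanishes on $e$ and on $c$. The first condition reads $\delta u^n(e)=0$, so $u^n(e)=0$ by Proposition \ref{prop:finite}. The second one then reads
$$
\delta u^n(c)=e\wedge u^n(pc)+(u^n\otimes1+1\otimes u^n)\delta_C(c).
$$
The right side lies in $(\KK e\oplus C)\wedge F(C')$, so $u^n(c)=0$ by the same Proposition.

We may therefore change the lifts by $\sum_nu^n$. They become natural morphisms of Lie coalgebras $C[\eps]\to E(F(C))$.

\emph{Step 3: arbitrary Lie bialgebras.} The composition $\A[\eps]\to E(F(\A))\to E(\A)$ is now a natural isomorphism of Lie coalgebras. Write the bracket of $E(\A)$ as $[\,,]+\eps\ell$. Then $\ell$ is natural, and with the notation $\ell_x=\ell(x,\cdot)$,
\begin{equation}\label{eq:ell}
\delta\ell(x,y)=(\ell_x\otimes1+1\otimes\ell_x)\delta y-(\ell_y\otimes1+1\otimes\ell_y)\delta x .
\end{equation}
It is determined by the components $\ell^n:C\otimes C\to F_n(C)$ of its value on the $F(C)$, and each $\ell^n$ satisfies (\ref{eq:ell}).

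Let $n\geq3$, let $\delta_C$ be injective, and let $x,y\in C\subset C'$. By (\ref{eq:ell}) and $\ell(e,e)=0$, Proposition \ref{prop:finite} applies to $\ell^n(e,y)$, which is therefore zero. It then applies to $\ell^n(x,y)$. So $\ell^n=0$ for all $C$, by naturality.

To compute $\ell^1$ and $\ell^2$, take first $x\in C$ and $y\in\tilde C$ in a direct sum $C\oplus\tilde C$. Both projections kill $\ell(x,y)$. So $\ell^1(x,y)=0$ and $\ell^2(x,y)\in[C,\tilde C]\simeq C\otimes\tilde C$. Every linear form on $C$ or $\tilde C$ is a morphism to the Lie coalgebra $\KK$. Hence $\ell^2(x,y)=\nu[x,y]$ for a constant $\nu$. The sum map $C\oplus C\to C$ extends these formulas to all $x,y\in C$. Therefore $\ell=\nu[\,,]$, and multiplication by $1+\nu\eps$ is an isomorphism from $E$ to $E_\nu$. Together with Lemma \ref{lemma:values}, this proves 1).

\emph{Step 4: derivations.} A natural derivation is determined by natural maps $u^n:C\to F_n(C)$ such that $du^n=0$. The argument of Step 2 shows that $u^n=0$ for $n\geq3$. The equation $du^2=0$ says that the transpose of $u^2$ is equivariant, so $u^2$ is a multiple of $D$ by Proposition \ref{prop:split}, 1). Using linear forms as above, we see that $u^1$ is a scalar, and it is zero since $d(\id)=-\delta$. This proves 2). \qed

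\section{Proof of Theorem \ref{thm:main}}\label{sect:last}

\subsection{The difference of two quantization functors}

Choose a basis of $U\A$ for each $\A$. If $Q$ is a quantization functor, lift it to a topological basis of $Q(\A)$. Then $Q$ is described by its \emph{structure constants}, that is, by the matrices of the product, the unit, the coproduct, the counit, the map $\delta_Q=(\Delta-\Delta^\op)/\hbar$ and the maps $Q(f)$. Modulo $\hbar$ they do not depend on $Q$.

These constants satisfy the bialgebra axioms, the relation $\Delta-\Delta^\op=\hbar\delta_Q$, the antisymmetry and co-Jacobi identities, (\ref{eq:qcp}), and the relations expressing functoriality. Suppose that the constants of $Q$ and $Q'$ are congruent modulo $\hbar^k$, where $k\geq1$. The coefficient of $\hbar^k$ in their difference satisfies the linearization of all these relations at $\hbar=0$. It is therefore a functorial deformation of $U\A$ as a cocommutative co-Poisson bialgebra. We denote its class by $[Q'-Q]\in\cD$. This class is zero if and only if a change of bases congruent to $1$ modulo $\hbar^k$ makes the constants of $Q'$ congruent to those of $Q$ modulo $\hbar^{k+1}$.

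For $Q_\Phi(\A)=U\A[[\hbar]]$ we use the chosen basis of $U\A$. The constants of $Q_{\Phi,\theta}$ are the images by $\theta$ of those of $Q_\Phi$, except that those of $\delta_Q$ are also multiplied by $\theta(\hbar)/\hbar$. Say that $(\Phi,\theta)$ and $(\Phi',\theta')$ are congruent modulo $\hbar^k$ if, for some $\psi,\partial,\nu$,
\begin{equation}\label{eq:cong}
\Phi'-\Phi\equiv\hbar^k\psi,\qquad(\theta'-\theta)_{|\KK}\equiv\hbar^k\partial,\qquad
\frac{\theta'(\hbar)-\theta(\hbar)}{\hbar}\equiv\hbar^k\nu\pmod{\hbar^{k+1}}.
\end{equation}
Any two pairs are congruent modulo $\hbar$.

\begin{lemma}\label{lemma:diff}
In this situation, $\partial\in\Der(\KK)$ and $\psi\in\KK\otimes\grt$. The constants of $Q_{\Phi,\theta}$ and $Q_{\Phi',\theta'}$ are congruent modulo $\hbar^k$, and
$$
[Q_{\Phi',\theta'}-Q_{\Phi,\theta}]=E_\partial+E_\nu+E_\psi .
$$
For given $(\Phi,\theta)$ and $k\geq1$, every triple $(\partial,\nu,\psi)$ occurs.
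\end{lemma}

\begin{proof}
Linearizing at $\hbar=0$, we see that $\partial$ is a derivation and that $1+\eps\psi\in\Assoc_0(\KK[\eps])$. As $\psi$ is a polynomial, it belongs to $\KK\otimes\grt$. For $f\in\KK[[\hbar]]$, we have $\theta'(f)-\theta(f)\equiv\hbar^k\partial(f(0))$ modulo $\hbar^{k+1}$; this contributes $E_\partial$. The factor $\theta(\hbar)/\hbar$ contributes $E_\nu$. By (\ref{eq:prod}), (\ref{eq:coprod}) and Lemma \ref{lemma:severa}, the change of $\Phi$ contributes the derivatives of $m_*,\Delta,\delta_*$ at $(\mu,\Phi)=(0,1)$ in the direction $\psi$, that is, $E_\psi$. For the last statement, take
$$
\Phi'=\Phi\circ\exp(\hbar^k\psi),\qquad\theta'=\theta\circ\exp\big(\hbar^k(\partial+\nu\hbar\,d/d\hbar)\big),
$$
where $\partial$ acts coefficientwise on $\KK[[\hbar]]$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

Let $Q$ be a quantization functor. Suppose that its constants are congruent modulo $\hbar^k$ to those of $Q_{\Phi_k,\theta_k}$; for $k=1$, any pair will do. By Theorem \ref{thm:def} and Lemma \ref{lemma:diff}, there is a pair $(\Phi_{k+1},\theta_{k+1})$, congruent to $(\Phi_k,\theta_k)$ modulo $\hbar^k$, such that $[Q-Q_{\Phi_{k+1},\theta_{k+1}}]=0$. After a change of bases congruent to $1$ modulo $\hbar^k$, the hypothesis holds at order $k+1$. The changes of bases converge $\hbar$-adically, and the pairs converge to an element $(\Phi,\theta)$ of $\Assoc^\hbar(\KK)\times\Gamma$. So $Q\simeq Q_{\Phi,\theta}$.

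Let now $\varphi:Q_{\Phi,\theta}\to Q_{\Phi',\theta'}$ be an isomorphism. Suppose that the two pairs are congruent modulo $\hbar^k$, and that the matrices of $\varphi$ are congruent to $1+\hbar^ku$ modulo $\hbar^{k+1}$; this holds for $k=1$. Then $[Q_{\Phi',\theta'}-Q_{\Phi,\theta}]=0$. By Lemma \ref{lemma:diff} and Theorem \ref{thm:def}, the pairs are congruent modulo $\hbar^{k+1}$. It follows that $u$ is a natural derivation of the co-Poisson bialgebras $U\A$, so $u=\lambda D$ for some $\lambda\in\KK$. Since $\log S^2\equiv-\hbar D$ modulo $\hbar^2$, the composition of $\varphi$ with $\exp(\lambda\hbar^{k-1}\log S^2)$ is congruent to $1$ modulo $\hbar^{k+1}$. By induction, $(\Phi,\theta)=(\Phi',\theta')$ and $\varphi=\exp(f\log S^2)$ for some $f\in\KK[[\hbar]]$. Conversely, these maps are automorphisms, because $\log S^2$ is a natural Hopf derivation divisible by $\hbar$. This proves 1) and 2).

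If $\theta$ is $\KK$-linear, then $Q_{\Phi,\theta}$ is obtained by substituting $\theta(\hbar)$ for $\hbar$ in the formulas for $Q_\Phi$, so it is universal. In general, the endomorphism $a\in\KK$ of the one-dimensional Lie bialgebra has the eigenvalue $\theta(a)$ on $Q_{\Phi,\theta}(\KK)$. For a universal functor, its eigenvalues are powers of $a$. In that case $\theta(a)\in\KK$, so $\theta(a)=a$.

Finally, if $a$ is algebraic over $\QQ$, then $\theta(a)$ is a root of its minimal polynomial congruent to $a$, so $\theta(a)=a$. If $\KK$ is not algebraic over $\QQ$, it has a nonzero derivation $\partial$, and $\exp(\hbar\partial)\in\Gamma$ is not $\KK$-linear. This proves 3). \qed

\begin{remark}\label{rem:slow}
In Section 1.4 of \cite{En1}, quantized tensor algebras are put in a form where $B_{pq}$ is multiplied by $\hbar^{p+q-1}$. Then $\chi_w$ is divisible by $\hbar^{|w|+1}$. This form is not always available. Take $\Phi=\Phi_0(\hbar X,\hbar Y)\circ\exp(\hbar\psi)$, with $\psi$ a nonzero element of $\grt_3$. The functor $Q_\Phi$ is universal, but by (\ref{eq:inverse}) some $\chi_w(B(\Phi))$ with $|w|=3$ has valuation $2$. So the description of \cite{En1} should be understood as applying to the functors which admit this form. This explains why the first factor in Theorem \ref{thm:main} is larger than $\Sha(\KK)_{1/2}$.
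\end{remark}

\appendix

\section{Cohomology of $\cC$ (proof of Prop.\ \ref{prop:bound})}\label{app:coh}

We compare the Hochschild complex of the Gerstenhaber operad with the Drinfeld--Kohno Lie algebras. This method is well known; see \cite{Ta2,ALTV,Wi}.

\subsection{Embedding in a Hochschild complex}

Let $\Lie(n)\subset\Ass(n)$ be the multilinear parts of the free Lie and associative algebras on $x_1,\ldots,x_n$, and let $G^k(n)$ be that of $\Lambda^kF(x_1,\ldots,x_n)$. Then $\cC^k_n=(\Lie(n)\otimes G^k(n))_{\SG_n}$. With the Schouten bracket, $\Lambda F(C)$ is the free Gerstenhaber algebra on $C$, so the $G^k(n)$ form the (suspended) Gerstenhaber operad. A map $u:C\to\Lambda^kF(C)$ extends to a derivation $\hat u$ of this algebra, and up to sign $du$ is the restriction of $[\hat\delta,\hat u]$ to $C$.

If $u=P\otimes g$, the Lie polynomials occurring in $du$ are obtained from $P$ by substituting a bracket for a variable, or by taking the bracket with a new variable. The same formula defines a differential on $(\Ass(n)\otimes G^k(n))_{\SG_n}=G^k(n)$. The Poincar\'e--Birkhoff--Witt projection $\Ass(n)\to\Lie(n)$ commutes with both operations on $P$. So $\cC$ is a direct summand of the complex $G$.

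The elements of $G$ act when $C$ is a coassociative coalgebra, and $\delta$ then corresponds to $x_1\wedge x_2$. So $d$ is the Gerstenhaber bracket with the product. In other words, $G$ is the complex of the cosimplicial space whose cofaces insert the product and whose codegeneracies insert the unit. It is graded by the \emph{weight} $r=n-k$. We denote its cohomology in degree $k$ and weight $r$ by $H^k(G)_r$.

\subsection{Weights $r\geq3$}

Let $\ttt_n$ be the Lie algebra with generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq n$, of weight one, and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Its homology $H_j(\ttt_n)$ is concentrated in weight $j$, and these groups form the Gerstenhaber operad (see \cite{Ta1}). Thus $G^k(n)\simeq H_{n-k}(\ttt_n)$, and the cosimplicial structure is induced by doubling, adding and deleting strands.

Consider the weight $r$ part of the double complex $\Lambda^j\ttt_n$, $1\leq j\leq r$, with total degree $n-j$. Taking Lie algebra homology first, we see that its cohomology is $H^*(G)_r$. Now take cosimplicial cohomology first. By the Eilenberg--Zilber theorem, $H^*(\Lambda^j\ttt_\bullet)$ is a direct summand of $H^*(\ttt_\bullet)^{\otimes j}$. We have $\ttt_0=\ttt_1=0$ and $\ttt_2=\QQ t_{12}$. So total degree $1$ only occurs in weight $1$. In total degree $2$ and weight $r\geq3$, the only contribution is $H^3(\ttt_\bullet)$.

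A cocycle of weight $r\geq3$ in $\ttt_3$ is a Lie polynomial $\psi(t_{12},t_{23})$ satisfying the linearized pentagon relation. By Furusho's theorem (\cite{Fu}, Theorem 3), such a polynomial also satisfies the linearized hexagon relations, that is, $\psi\in\grt_r$. Hence $\dim H^2_{r+2}\leq\dim H^2(G)_r\leq\dim\grt_r$.

\subsection{Weights $1$ and $2$}

The normalized subcomplex of $G$ is spanned by the exterior products in which no factor is a single variable. In weight $r$ it vanishes for $n>2r$. This gives $H^2_3=0$.

In weight $2$, it consists of $G^1(3)=\Lie(3)$ and of the span $Z\subset G^2(4)$ of the $[x_a,x_b]\wedge[x_c,x_d]$. Projecting on $\cC$, we see that $H^2_4$ is the cokernel of
$$
d:(\Lie(3)\otimes\Lie(3))_{\SG_3}\to(\Lie(4)\otimes Z)_{\SG_4}.
$$
The modules $\Lie(3)$ and $Z$ are irreducible, of types $(2,1)$ and $(2,1,1)$, and $\Lie(4)$ is the sum of the types $(3,1)$ and $(2,1,1)$. So both spaces have dimension one. The map is injective since $H^1(G)_2=0$. Therefore $H^2_4=0$. \qed

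\section{Homogeneous cobrackets (proof of Prop.\ \ref{prop:square})}\label{app:square}

Assume $z\neq0$, and let $g\neq0$ be its image in $\KK\otimes G^2(n)$. The co-Jacobi identity $\hat z^2=0$ gives $\sum_{i=1}^n\pm g\circ_ig=0$. We will construct a linear form which is nonzero on exactly one term of this sum.

The dual of $\bigoplus_kG^k(n)$ is the Arnold algebra $H^*(\ttt_n)$. A graph $\gamma$ on $\{1,\ldots,n\}$ defines a monomial of this algebra, and these monomials span it. The pairing $(\gamma,g)$ vanishes unless $\gamma$ is a forest with two components. If $\gamma'$ is a graph on $[1,2n-1]$ and $I=[i,i+n-1]$, then
$$
(\gamma',g\circ_ig)=\pm(\gamma'/I,g)\,(\gamma'_{|I},g),
$$
where $\gamma'_{|I}$ is the induced subgraph and $\gamma'/I$ is obtained by collapsing it to a vertex. Call $j$ a \emph{cut} if $(\gamma,g)\neq0$ for some forest $\gamma$ with components $[1,j]$ and $[j+1,n]$.

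Suppose first that there is no cut. Choose $\gamma$ with $(\gamma,g)\neq0$. Let $\gamma'$ be the union of two copies of $\gamma$, on $[1,n]$ and on $\{1\}\cup[n+1,2n-1]$. The term $i=1$ gives $\pm(\gamma,g)^2$. If $i\geq2$, no edge of $\gamma'_{|I}$ joins $[i,n]$ to $[n+1,i+n-1]$, so $(\gamma'_{|I},g)=0$.

Suppose now that there is a cut. Since $n\geq3$, we may assume, reversing the order of the variables if necessary, that the largest cut $j$ is at least $2$. Let $\gamma=\gamma_1\sqcup\gamma_2$ be a forest realizing it. Let $\gamma'$ be the union of a copy of $\gamma_1$ on $[1,j]$, a copy of $\gamma$ on $[j,j+n-1]$ and a copy of $\gamma_2$ on $[j+n,2n-1]$. Its components are
$$
[1,2j-1],\qquad[2j,j+n-1],\qquad[j+n,2n-1].
$$
The term $i=j$ gives $\pm(\gamma,g)^2$. If the $i$th term is nonzero, then $\gamma'/I$ has two components, so $I$ meets exactly two components of $\gamma'$. If these are the last two, then $\gamma'/I$ shows that $2j-1>j$ is a cut, which is impossible. So they are the first two, and $i\leq j$. Then $\gamma'_{|I}$ shows that $2j-i$ is a cut, whence $i=j$.

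In both cases exactly one term is nonzero, which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AET} A. Alekseev, B. Enriquez, C. Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. IH\'ES 112 (2010), 143--189.

\bibitem{Alm} J. Alm, \emph{A universal $A_\infty$ structure on Batalin--Vilkovisky algebras with multiple zeta value coefficients}, Int. Math. Res. Not. (2016).

\bibitem{ALTV} G. Arone, P. Lambrechts, V. Turchin, I. Voli\'c, \emph{Coformality and rational homotopy groups of spaces of long knots}, Math. Res. Lett. 15 (2008), 1--14.

\bibitem{Bl} R. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969), 457--474.

\bibitem{QG} V. Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), 798--820.

\bibitem{Dr:QH} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.

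\bibitem{Dr:GT} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\QQ}/\QQ)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{unsolved} V. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. 1510 (1992), 1--8.

\bibitem{En1} B. Enriquez, \emph{Quantization of Lie bialgebras and shuffle algebras of Lie algebras}, Selecta Math. 7 (2001); math/0008128.

\bibitem{En2} B. Enriquez, \emph{On some universal algebras associated to the category of Lie bialgebras}, Adv. Math. 164 (2001); math/0101059.

\bibitem{EE} B. Enriquez, P. Etingof, \emph{On the invertibility of quantization functors}, J. Algebra 289 (2005); math/0306212.

\bibitem{EK} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, I, II}, Selecta Math. 2 (1996), 1--41, and 4 (1998), 213--231.

\bibitem{Fu} H. Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. 171 (2010), 545--556; math/0702128.

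\bibitem{GK} O. Gabber, V. Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981), 185--189.

\bibitem{MW} S. Merkulov, T. Willwacher, \emph{Classification of universal formality maps for quantizations of Lie bialgebras}, Compos. Math. 156 (2020); arXiv:1605.01282.

\bibitem{MZ} S. Merkulov, M. \v{Z}ivkovi\'c, \emph{Quantizations of Lie bialgebras, duality involution and oriented graph complexes}, arXiv:2110.08792.

\bibitem{Reut} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Se} P. \v{S}evera, \emph{Quantization of Lie bialgebras revisited}, Selecta Math. 22 (2016); arXiv:1401.6164.

\bibitem{Ta1} D. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003), 65--72.

\bibitem{Ta2} D. Tamarkin, \emph{Action of the Grothendieck--Teichm\"uller group on the operad of Gerstenhaber algebras}, math/0202039.

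\bibitem{Wi} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\end{thebibliography}

\end{document}
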